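# A connected band of metastable states in the $T=0$ RFIM on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the metastable states of the zero-temperature Gaussian random-field Ising model (RFIM) on random regular graphs of connectivity $z\ge3$. We prove that, at every disorder strength, the region of positive quenched complexity contains a connected band that crosses the field–magnetization plane from negative to positive saturation. This holds even for states that are stable against flips of any fixed number of spins. It follows that the complexity has three lobes separated by two gaps, both for every $z\ge5$ at weak disorder and, when $z$ is large enough, at any disorder below the mean-field critical value. In the second case the central lobe follows the "unstable" branch of the mean-field curve.

## I. Introduction

The response of a disordered magnet to a slowly varying field is limited by the local energy minima that exist at each value of the field. In the $T=0$ RFIM, the hysteresis loop develops a jump below a critical disorder [1], which on random regular graphs happens for $z\ge4$ [2]. All metastable states lie inside the loop [3]. The question is which parts of the interior they occupy.

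Pérez-Reche, Rosinberg and Tarjus [4] examined this numerically. For $z=4$ at low disorder they found that the quenched complexity, as a function of the magnetization $m$, has one lobe at field $H=0$ and two lobes separated by a gap near the coercive field. They conjectured that at large $z$ the states follow the S-shaped mean-field curve, so that the complexity has three maxima at $H=0$.

The difficult part of this conjecture is the middle of the S. There a flipping spin triggers more than one other spin on average, and monotone relaxation from a saturated state does not stop. In the fully connected model, this branch carries no metastable state at a given field with positive probability [5]. It was proposed in Ref. [5] that finite connectivity turns the whole curve into a strip with exponentially many states. A replica calculation to order $1/z$ supports this picture, but its authors leave the central region of the loop undetermined [6]. Related work includes the annealed complexity [3], numerical searches for belief-propagation fixed points [7], and cavity calculations without random fields [8]. None of these proves that typical samples have central states at a prescribed field.

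Here we prove the conjecture as a consequence of a general fact. For every $z\ge3$ and every disorder strength, a connected band of positive quenched complexity crosses the $H$–$m$ plane (Theorem 1). When two gaps enter the plane from opposite sides and overlap in field, the band must turn back and pass between them. This gives three lobes for all $z\ge5$ at weak disorder (Theorem 2), and the full S shape at large $z$ (Theorem 3). No replica or cavity assumption is used.

Sections II and III define the model and the complexity. Section IV develops the method. Sections V, VI and VII treat arbitrary connectivity, weak disorder and large connectivity. Section VIII lists what remains open.

## II. Model

Spins $s_i=\pm1$ occupy the $N$ vertices of a uniformly random simple $z$-regular graph, with energy
$$
E_H(s)=-J\sum_{\langle ij\rangle}s_is_j-\sum_i(h_i+H)s_i .
$$
Here $J>0$, and the $h_i$ are independent centered Gaussian variables with standard deviation $\Delta>0$. Energies are measured in an arbitrary fixed unit. We write $\Phi$ for the standard normal distribution function. "W.h.p." means with probability tending to one as $N\to\infty$, with all other parameters fixed.

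Flipping a set $S$ lowers the energy by the *gain*
$$
g_H(S;s)=-2\sum_{i\in S}s_i(h_i+H)-2J\sum_{i\in S,\ j\notin S,\ j\sim i}s_is_j . \tag{1}
$$
For disjoint sets $S_a$,
$$
g_H\Big(\bigcup_aS_a;s\Big)=\sum_ag_H(S_a;s)+4J{\sum}'s_is_j , \tag{2}
$$
where the primed sum runs over the edges joining different $S_a$.

A configuration is *$\ell$-stable* if no set of at most $\ell$ spins has positive gain [9]. By Eq. (2), it suffices to test connected sets. The *metastable* states of Refs. [3–6] are the 1-stable ones.

We use two standard facts about the graph [10]. First, for any fixed radius, w.h.p. all but $o(N)$ of the balls of that radius are trees. Second, the graph is a uniform pairing of $zN$ half-edges conditioned to be simple. This condition has probability bounded away from zero, so properties that hold w.h.p. for the pairing also hold w.h.p. for the graph.

## III. Definition of the complexity

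Let $\mathcal N_\ell(m;H)$ be the number of $\ell$-stable states with exactly $\lfloor N(1+m)/2\rfloor$ up spins. As noted in Ref. [4], its logarithm cannot simply be averaged, because the number vanishes in some samples. We set
$$
\Sigma_\ell(m;H)=\sup\{\sigma:\ \mathcal N_\ell(m;H)\ge e^{\sigma N}\ \text{w.h.p.}\}.
$$
This is the quenched complexity whenever $N^{-1}\ln\mathcal N_\ell$ converges in probability. We do not need to assume that it does.

An interval of magnetizations is a *gap* at field $H$ if w.h.p. no metastable state has its magnetization in that interval. In the interior of a gap, $\Sigma_\ell=-\infty$ for every $\ell$.

## IV. Methods

Fix $z\ge3$, $J$, $\Delta$ and $\ell$. For an integer $k$ to be chosen below, let $\mathcal S$ be the family of connected sets with at most $k$ sites. Put
$$
\psi(g)=\min\{1,\max(g,0)\},\qquad \phi(g)=g\psi(g),
$$
and define the *defect* of a configuration by
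$$
D_H(s)=\frac1N\sum_{S\in\mathcal S}\phi\big(g_H(S;s)\big).
$$

We first show that, for large $k$, a configuration with small defect is close to an exactly stable one. We then produce configurations with small defect along a connected set in the $H$–$m$ plane. Finally, we turn each stable state into exponentially many.

### A. Small subgraphs

**Lemma 1.** *For $0<\alpha\le1$, put $\eta(\alpha)=[2e(2ez)^{1+\alpha}]^{-1/\alpha}$. W.h.p., every set $S$ with $|S|\le\eta(\alpha)N$ has the following properties.*

*(i) It spans at most $(1+\alpha)|S|$ edges.*

*(ii) It can be partitioned into connected pieces of at most $z\lceil1/\alpha\rceil$ sites, with at most $3\alpha|S|$ edges between different pieces.*

*Proof.* Part (i) is the usual sparsity estimate. Reveal one by one the partners of the half-edges of a set of $n\le N/4$ sites. Each partner lies in the set with conditional probability at most $2n/N$. For $j\ge n$, the probability of at least $j$ internal edges is therefore at most $\binom{zn}{j}(2n/N)^j\le(2ezn/N)^j$. There are at most $(eN/n)^n$ sets of size $n$. Hence (i) fails with probability at most
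$$
\sum_{1\le n\le\eta(\alpha)N}\left[\frac12\Big(\frac{n}{\eta(\alpha)N}\Big)^{\alpha}\right]^n\longrightarrow0 .
$$

For (ii), let $r=\lceil1/\alpha\rceil$. Components of $S$ with at most $zr$ sites are left whole. In a larger component $B$, take a rooted spanning tree and repeatedly remove the subtree below a deepest vertex whose subtree has at least $r$ sites. Each piece has at most $zr$ sites. Including the remainder, there are at most $|B|/r+1\le2\alpha|B|$ pieces. At least $(1-2\alpha)|B|$ edges lie within pieces, so by (i) at most $3\alpha|B|$ edges lie between them. ∎

### B. Arrest of avalanches

Repairing a few unstable spins could start a macroscopic avalanche. The next lemma excludes this by an energy balance. An avalanche dissipates an energy proportional to its size. While it is still small it is nearly a forest, so some bounded pieces of it must have been profitable to flip at the outset.

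**Lemma 2.** *There is $k\ge\ell+1$, depending only on $z,J,\Delta,\ell$, with the following property. For every $\eta>0$ there is $D_*>0$, independent of $H$, such that at each fixed $H$, w.h.p., every configuration with $D_H(s)<D_*$ differs from some $\ell$-stable state on fewer than $\eta N$ sites.*

*Proof.* Call a site *$\varepsilon$-soft* if it belongs to a connected set $S$, with $|S|\le\ell$, for which some signed sum $\sum_{j\in S}\pm(h_j+H)$ lies within $\varepsilon$ of $J\mathbb Z$. Each such sum is Gaussian with variance at least $\Delta^2$, so its density modulo $J$ is bounded. A site is thus $\varepsilon$-soft with probability at most $C_1\varepsilon$, uniformly in $H$. By Eq. (1), a connected set of at most $\ell$ sites that contains a site which is not $\varepsilon$-soft has $|g_H|\ge2\varepsilon$ in every configuration.

Sites at mutual distances at least $2\ell-1$ are soft independently. The probability that at least half of $n$ given sites are $\varepsilon$-soft is therefore at most $2^n(C_1\varepsilon)^{n/(2z^{2\ell})}$. Fix $\varepsilon\le1$ so small that this is at most $2^{-(z+1)n}$. Set
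$$
\omega=\varepsilon/\ell,\qquad \alpha=\min\{1,\omega/(48J)\},\qquad k=\max\{z\lceil1/\alpha\rceil,\ \ell+1\}.
$$
We may assume $\eta<\eta(\alpha)$.

A set of $n$ sites is determined by one root in each of its components, followed by at most $zn$ binary answers in an exploration from the roots. Choose $\zeta>0$ so that there are at most $2^{\eta N/2}$ ways to choose at most $\zeta N$ roots. A union bound then shows that w.h.p.:

(P) In every set with at least $\eta N$ sites and at most $\zeta N$ components, fewer than half of the sites are $\varepsilon$-soft.

Also fix $\varepsilon'\le1$ with $C_1\varepsilon'\le\zeta/4$. By Chebyshev's inequality, w.h.p. at most $\zeta N/2$ sites are $\varepsilon'$-soft. Put
$$
D_*=\min\{\zeta\varepsilon'^2/2,\ \omega^2\eta/8\}.
$$

Now let $D_H(s)<D_*$. Starting from $s$, flip connected sets of at most $\ell$ sites with positive gain, one at a time. The energy decreases, so the process ends in an $\ell$-stable state. Suppose that it touches at least $\eta N$ sites, and stop it when this first happens. Let $U$ be the set of touched sites and $n=|U|$, so that $\eta N\le n<\eta N+\ell$.

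The first move in each component of $U$ already has positive gain in $s$, because no site in or next to it has moved before. These first moves are disjoint. Each contains an $\varepsilon'$-soft site or has gain at least $2\varepsilon'$. Hence $U$ has at most $\zeta N/2+ND_H(s)/\varepsilon'^2\le\zeta N$ components. By (P), at least $n/2$ sites took part in moves of gain at least $2\varepsilon$. The total energy released is therefore $W\ge\omega n$.

On the other hand, $W=g_H(S;s)$, where $S\subset U$ consists of the sites flipped an odd number of times. Partition $S$ by Lemma 1(ii). Equation (2) and the inequality $g\le\omega/4+4\phi(g)/\omega$ give
$$
\omega n\le W\le\frac{\omega n}{4}+\frac{4ND_H(s)}{\omega}+12J\alpha n
\le\frac{\omega n}{2}+\frac{4ND_H(s)}{\omega}.
$$
Thus $D_H(s)\ge\omega^2\eta/8$, a contradiction. ∎

From now on $k$ has this value.

### C. Driving protocols

Let $\nu=\nu(z,k)$ bound the number of members of $\mathcal S$ that overlap or are adjacent to a given member. A *step* with field $H$ and rate $0<\tau\le1/(2\nu)$ acts as follows. Each $S\in\mathcal S$ is proposed independently with probability $\tau\psi(g_H(S;s))$. A proposed set is flipped unless it overlaps or is adjacent to another proposed set.

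A *protocol* $x$ is a finite list of steps, independent of $N$, applied to the all-down configuration. The final spin at a site depends only on the graph, the fields and the random choices within a bounded distance. Averages of local quantities therefore have variance $O(1/N)$ given the graph, and their means converge to the values on the infinite tree. In particular, the magnetization, the zero-field energy $E_0/N$ and the defect converge in probability to constants $m(x)$, $u(x)$ and $D_H(x)$. Note that $|u(x)|\le u_0:=zJ/2+\Delta$.

Let $x'$ be $x$ followed by a step $(H,\tau)$. Then
$$
u(x')-Hm(x')\le u(x)-Hm(x)-\tfrac12\tau D_H(x), \tag{3}
$$
$$
|m(x')-m(x)|\le2\nu\tau . \tag{4}
$$
Indeed, a proposed set is flipped with probability at least $1-\nu\tau\ge1/2$, and the gains of the flipped sets add. Each site flips with probability at most $\nu\tau$. Since $\phi$ is 2-Lipschitz, Eq. (1) also gives
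$$
|D_H(x)-D_{H'}(x)|\le4\nu|H-H'|. \tag{5}
$$

Finally, for a fixed list of rates, $m(x)$ is continuous in the fields of the steps. To see this, run two protocols with the same random numbers. A given spin depends on a bounded number of proposals, whose probabilities are Lipschitz functions of the fields.

Define
$$
\mathcal C=\{(H,m):\ m(x_r)\to m\ \text{and}\ D_H(x_r)\to0\ \text{for some sequence of protocols }x_r\}.
$$
By Eq. (5), this is a closed subset of $\mathbb R\times[-1,1]$.

### D. Feedback control

**Lemma 3.** *For every $L>0$, the set $\mathcal C\cap\{|H|\le L\}$ has a connected subset that meets both lines $H=-L$ and $H=L$.*

This resembles Browder's continuation theorem [11]. That theorem does not apply directly, because each step lengthens the protocol and we have no compact convex space of protocols. Instead we couple the magnet to finitely many control variables. The coupling is the discrete action of Chaperon's "broken geodesics" [12], and the search for bounded gradient trajectories is in the spirit of Conley and Zehnder [13]. If $\mathcal C$ were disconnected, the coupled system could lower a bounded function indefinitely.

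*Proof.* We use the cut-wire theorem [14]: if no connected subset of a compact metric space meets both of two closed sets, then the space splits into two disjoint compact parts, each containing one of them.

Suppose the lemma is false. Apply this theorem to $\mathcal C\cap\{|H|\le L\}$, and add the points of $\mathcal C$ with $H<-L$ or $H>L$ to the corresponding parts. We obtain $\mathcal C=\mathcal C_-\cup\mathcal C_+$, where the two parts are at positive distance and $\mathcal C_\pm$ contains all points of $\mathcal C$ with $\pm H\ge L$.

Choose $\delta>0$ and a smooth function $K:\mathbb R^2\to[0,1]$ with bounded derivatives, equal to $0$ within distance $\delta$ of $\mathcal C_-$ and to $1$ within distance $\delta$ of $\mathcal C_+$. Choose a smooth $\chi$ with bounded derivatives, with $|\chi|\le3$ and $\chi(q)=q$ on $[-2,2]$. Fix $\theta>0$ with $\theta\sup|\nabla K|<\delta$. Put $M=u_0+L+1$ and take an integer $n$ with
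$$
n\theta>2M+6L+1. \tag{6}
$$
For $\xi=(p_1,q_1,\dots,p_n,q_n)\in\mathbb R^{2n}$ and $b=\pm L$, define
$$
F_b(x,\xi)=u(x)+\sum_{j=1}^n\big[p_j(q_j-q_{j-1})-\theta K(p_j,q_j)\big]-b\chi(q_n),\qquad q_0:=m(x).
$$
The protocol enters only through $u(x)-p_1m(x)$. Thus $p_1$ is the field felt by the magnet.

*Stationary values.* The equations $\nabla_\xi F_b=0$ read
$$
q_j-q_{j-1}=\theta\,\partial_pK(p_j,q_j),\qquad p_j-p_{j+1}=\theta\,\partial_qK(p_j,q_j),
$$
with $p_{n+1}:=b\chi'(q_n)$. Suppose also that $(p_1,q_0)\in\mathcal C$. The first equation gives $|q_1-q_0|<\delta$, so $\nabla K(p_1,q_1)=0$. Hence $q_1=q_0$ and $p_2=p_1$. By induction, $q_j=q_0$ and $p_j=b$ for all $j$. It follows that
$$
|F_b-c_b|\le u_0+L,\qquad\text{where } c_L=-n\theta,\quad c_{-L}=0. \tag{7}
$$

*A bounded trajectory.* Given $\tau$ and an integer $T$, put $b_t=L$ for $0\le t<T$ and $b_t=-L$ for $T\le t<2T$. Let $x_0$ be the empty protocol, and consider the evolution
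$$
x_{t+1}=x_t\text{ followed by the step }(p_1(t),\tau),\qquad
\xi_{t+1}=\xi_t-\tau\nabla_\xi F_{b_t}(x_t,\xi_t). \tag{8}
$$
We claim that for all small $\tau$ and all $T$ there is a solution with $|\xi_t|\le R$ for $0\le t\le2T$, where $R$ depends on neither $\tau$ nor $T$.

Write $\nabla_\xi F_b=Q\xi-w_b(x,\xi)$, where $Q$ is the Hessian of $p_1q_1+\sum_{j\ge2}p_j(q_j-q_{j-1})$. The remainder obeys a uniform bound $|w_b|\le\bar w$. The symmetric matrix $Q$ is invertible, since $Q\xi=0$ forces $q_1=0$, $q_j=q_{j-1}$, $p_n=0$ and $p_j=p_{j+1}$. Assume $\tau\|Q\|<1$, and use an orthonormal eigenbasis of $Q$, labelling each component by its eigenvalue $\lambda$.

Given a trial sequence $(\xi_t)$, build the protocols $x_t$ from its fields $p_1(t)$ and put $w_t=w_{b_t}(x_t,\xi_t)$. Define a new sequence by
$$
\hat\xi_t^{\lambda}=
\begin{cases}
\ \ \ \tau\sum_{0\le t'<t}(1-\tau\lambda)^{t-1-t'}w_{t'}^\lambda, & \lambda>0,\\[2pt]
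-\tau\sum_{t\le t'<2T}(1-\tau\lambda)^{t-1-t'}w_{t'}^\lambda, & \lambda<0.
\end{cases}
$$
Then $\hat\xi_{t+1}=(1-\tau Q)\hat\xi_t+\tau w_t$, and summing the geometric series gives $|\hat\xi_t^\lambda|\le\bar w/|\lambda|$. The map $(\xi_t)\mapsto(\hat\xi_t)$ is continuous by Sec. IV C, and it sends the finite-dimensional box defined by these bounds into itself. Brouwer's theorem gives a fixed point, which proves the claim.

*Descent.* There is $\gamma>0$ such that, for all protocols $x$, all $|\xi|\le R$ and $b=\pm L$,
$$
|F_b-c_b|>M\quad\Longrightarrow\quad D_{p_1}(x)+|\nabla_\xi F_b|^2\ge\gamma . \tag{9}
$$
Otherwise, take a sequence of counterexamples with $\gamma\to0$ along which $\xi$, $m(x)$ and $u(x)$ converge. By Eq. (5), the limit has $(p_1,q_0)\in\mathcal C$. It also solves the stationarity equations, which contradicts Eq. (7).

In Eq. (8), update first $x$ and then $\xi$. Equation (3) controls the first change in $F_b$. By Eq. (4), this update changes $\nabla_\xi F_b$ by $O(\tau)$. Taylor's formula for the second update then gives, with $b=b_t$,
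$$
F_b(x_{t+1},\xi_{t+1})-F_b(x_t,\xi_t)\le-\frac\tau2\Big[D_{p_1(t)}(x_t)+|\nabla_\xi F_b(x_t,\xi_t)|^2\Big]+C\tau^2 .
$$
The constant $C$ does not depend on $\tau$ or $T$. Take $\tau$ small enough that also $C\tau\le\gamma/4$ and $C\tau^2\le1$. Then no step raises $F_b$ by more than $1$. By Eq. (9), every step that starts outside the window $[c_b-M,c_b+M]$ lowers $F_b$ by at least $\tau\gamma/4$.

*Contradiction.* Let $\bar F$ bound $|F_{\pm L}|$ for $|\xi|\le R$, and take $T>8\bar F/(\tau\gamma)$. During the first $T$ steps, $F_L$ must visit its window, since it cannot fall by more than $2\bar F$. After that visit it stays at most $1$ above the window. At time $T$ we therefore have $F_L\le-n\theta+M+1$.

Since $|F_L-F_{-L}|\le6L$, Eq. (6) gives $F_{-L}<-M$ at time $T$. Thus $F_{-L}$ starts the second stage below its window. It decreases at each of the remaining $T$ steps, by more than $2\bar F$ in total. This is impossible. ∎

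### E. Two-state cells

We obtain entropy from a familiar source: small bistable clusters screened by strong fields. Call a site *pinned* if $h_i+H>(z+1)J$. Turning a pinned spin up gains more than $2J$, whatever its neighbors do.

Let $\beta=J/[4(\ell+2)]$. A *cell* is an induced path of $\ell+1$ sites (a short cell) or $\ell+2$ sites (a long cell) such that:

- all outside neighbors of the path are pinned;
- the net fields $h_i+H+J\times(\text{number of outside neighbors of }i)$ lie either all in $(\beta,2\beta)$ or all in $(-2\beta,-\beta)$.

We call the cell positive or negative accordingly. Cells are connected components of the set of unpinned sites, so different cells are disjoint and not adjacent.

On the tree, each kind of cell has a positive density that is continuous in $H$. Given $L$, there is therefore $\kappa>0$ such that at each $|H|\le L+1$, w.h.p., there are at least $\kappa N$ cells of each of the four kinds.

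**Lemma 4.** *(i) In an $\ell$-stable state the spins of each cell are parallel, and reversing any collection of cells gives another $\ell$-stable state.*

*(ii) In any configuration $s$, all but at most $zND_H(s)/\phi(2\beta)$ of the short cells have all their spins equal to the sign of the cell.*

*Proof.* Suppose the pinned neighbors of a cell are up. The net fields then contribute less than $J$ in absolute value to the gain of any subset of the cell. If the cell contains a domain wall, the shorter of its two end domains has at most $\ell$ sites, and flipping it gains more than $J$. If its spins are parallel, flipping any nonempty proper subset creates a wall and has negative gain.

In an $\ell$-stable state all pinned spins are up, so the cells contain no walls. When the pinned spins are up, deleting them from a proposed move can only increase its gain. A move without pinned spins splits additively into its parts in the cells and a part whose gain does not depend on the cells. No move of at most $\ell$ spins contains a whole cell. This proves (i).

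Each exceptional cell in (ii) supplies a member of $\mathcal S$ with gain at least $2\beta$: a pinned neighbor that is down, an end domain, or the whole cell. Each such set is supplied by at most $z$ cells. ∎

## V. Results for arbitrary connectivity

**Theorem 1.** *Let $z\ge3$, $J>0$, $\Delta>0$, $\ell\ge1$ and $L>0$. There are $\sigma>0$ and an open connected set $\mathcal U$ in the $H$–$m$ plane, meeting both lines $H=\pm L$, such that $\Sigma_\ell(m;H)\ge\sigma$ throughout $\mathcal U$.*

*Proof.* Take $\kappa$ from Sec. IV E, and take $D_*$ from Lemma 2 with $\eta=\kappa/20$. Decrease $D_*$ so that $zD_*/\phi(2\beta)\le\kappa/4$. Let $\mathcal U$ be the open $r$-neighborhood of the connected set in Lemma 3, where
$$
r=\min\{1,\ \kappa/20,\ D_*/(5\nu)\}.
$$

Fix $(H,m)\in\mathcal U$. By Eq. (5), some protocol has $|m(x)-m|<r$ and $D_H(x)<D_*$. W.h.p. its output satisfies the same inequalities. Lemma 2 turns this output into an $\ell$-stable state $s'$ by changing fewer than $\eta N$ spins. By Lemma 4, the state $s'$ has at least $v=\lfloor\kappa N/2\rfloor$ short cells pointing up and at least $v$ pointing down.

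For large $N$, the number of up spins in $s'$ differs from $\lfloor N(1+m)/2\rfloor$ by at most $\kappa N/10$. Since $\ell+2\equiv1\pmod{\ell+1}$, we can reverse at most $\ell$ long cells of one orientation so that the remaining deficit is $(\ell+1)y$, with $y$ an integer and $|y|\le v/2$.

Select $v$ short cells of each orientation. Every way of making exactly $v+y$ of these $2v$ cells point up gives an $\ell$-stable state with the required magnetization. Hence
$$
\mathcal N_\ell(m;H)\ge\binom{2v}{v+y}\ge2^{v},
$$
where we used $\binom{2v}{j}\ge(2v/j)^j\ge2^v$ for $v/2\le j\le v$. We may take $\sigma=\kappa/3$. ∎

An open connected subset of the plane is path connected. Thus $\mathcal U$ contains a continuous curve $\Gamma$ that runs from $H=-L$ to $H=L$ within $|H|\le L$.

At $H=\pm L$, all but a fraction $\Phi((zJ-L)/\Delta)+o(1)$ of the spins are forced to follow the field. The ends of $\Gamma$ therefore approach $m=\pm1$ as $L\to\infty$. In particular, every magnetization in $(-1,1)$ is carried by exponentially many $\ell$-stable states over some open interval of fields, including the magnetizations skipped by a macroscopic avalanche.

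## VI. Results for $z\ge5$ at weak disorder

Put
$$
\eta_z=\eta(1/4)=(2e)^{-9}z^{-5},\qquad c_z=\sqrt{35+10\ln z},\qquad I_z=[1-2\eta_z,\ 1-\tfrac32\eta_z].
$$

**Theorem 2.** *Let $z\ge5$ and $|H|+c_z\Delta\le(z-4)J$. Then $I_z$ and $-I_z$ are gaps at field $H$. For every $\ell$, the complexity $\Sigma_\ell(\cdot\,;H)$ is positive on an open interval in each of the three parts of $[-1,1]$ that these gaps separate.*

*Proof.* Let $H_*=(z-4)J-c_z\Delta$. We first show that $I_z$ is a gap at every field $H'\ge-H_*$.

In a metastable state at such a field, a down spin with at most two down neighbors must have $h_i\le-c_z\Delta$. W.h.p., the fraction of sites with such a random field is $q+o(1)$, where
$$
q=\Phi(-c_z)\le\tfrac12e^{-c_z^2/2}\le\eta_z/12 .
$$
Suppose the state has $yN$ down spins, with $y\le\eta_z$. Counting the edges between them and using Lemma 1(i) with $\alpha=1/4$ gives
$$
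3\,(y-q-o(1))\le\tfrac52\,y .
$$
Hence $y\le\eta_z/2+o(1)$. This excludes $y\in[3\eta_z/4,\eta_z]$, which corresponds to $m\in I_z$. By symmetry, $-I_z$ is a gap at every field $H'\le H_*$.

Let $m_*$ be the midpoint of $I_z$. Take $L>H_*$ so large that $\Gamma$ starts below $-m_*$ and ends above $m_*$. The curve can meet the level $-m_*$ only at fields larger than $H_*$, and the level $m_*$ only at fields smaller than $-H_*$. Consider three arcs of $\Gamma$:

1. the arc from its start to its first visit to $-m_*$;
2. an arc from $-m_*$ to $m_*$ that stays between these levels;
3. the arc from its last visit to $m_*$ to its end.

The field along each arc takes every value in $[-H_*,H_*]$, and in particular the value $H$. Since $\mathcal U$ is open, the theorem follows. ∎

The gap argument also applies to $z=4$. It then gives a gap near $m=1$ for $H\ge c_4\Delta$, on the side where one was observed in Ref. [4]. The new feature for $z\ge5$ is that the field ranges of the two gaps overlap, which forces the band to cross the loop backwards.

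## VII. Results for large connectivity

We now set $J=J_0/z$, with $J_0$ and $\Delta$ fixed. The mean-field equation [1], $m=\operatorname{erf}[(H+J_0m)/(\sqrt2\Delta)]$, is equivalent to
$$
H=H_{\rm MF}(m):=\sqrt2\,\Delta\operatorname{erf}^{-1}(m)-J_0m . \tag{10}
$$
For $\Delta<J_0\sqrt{2/\pi}$, it has three simple roots at every field strictly between the two spinodal fields.

### A. Annealed complexity

The annealed complexity was computed in Ref. [3], and its limit $z\to\infty$ is negative away from the curve (10) [6]. We need a version of this fact with an error bound.

**Lemma 5.** *For each $L$ there is a constant $C$, independent of $z$, such that at each $|H|\le L$, w.h.p., there are at most $e^{CN/z}$ metastable states and all of them satisfy*
$$
|H-H_{\rm MF}(m)|\le C/\sqrt z . \tag{11}
$$

*Proof.* Spins with $|h_i|>J_0+L$ are forced. We may therefore restrict the fraction $P=(1+m)/2$ of up spins to $[P_0,1-P_0]$, where $P_0=\frac12\Phi(-(J_0+L)/\Delta)$. Define
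$$
G(P)=\sum_{j=0}^z\binom zjP^j(1-P)^{z-j}\,\Phi\!\left(\frac{H+J_0(2j/z-1)}{\Delta}\right).
$$
Then $0\le G'\le A:=J_0\sqrt{2/\pi}/\Delta$. Taylor's formula gives $G(P)=\Phi((H+J_0m)/\Delta)+O(1/z)$, uniformly in $P$.

In the pairing model, fix a configuration with $PN$ up spins. Write the number of edges between opposite spins as $zNP(1-P)(1-\rho)$, so that $\rho\le1$. By Stirling's formula, a given value of $\rho$ has probability at most $N^{O(1)}e^{-zN\mathcal I/2}$, where $\mathcal I$ is the mutual information of the two spins on a uniformly chosen directed edge. Pinsker's inequality gives
$$
\mathcal I\ge8P^2(1-P)^2\rho^2\ge2P_0^2\rho^2 .
$$

Given $\rho$, the half-edges that lead to opposite spins form independent uniform subsets of the half-edges at up sites and at down sites. Replacing these subsets by independent Bernoulli choices with the same means costs a factor at most $(zN+1)^2$. After averaging over the fields, the conditional probability of metastability is thus at most $N^{O(1)}a_+^{PN}a_-^{(1-P)N}$, where
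$$
a_+=G\big(P+(1-P)\rho\big),\qquad a_-=1-G(P-P\rho).
$$
Both factors increase with $\rho$, so it suffices to bound the terms with $0\le\rho\le1$. For these, $1\le a_++a_-\le1+A\rho$, and $\tilde P=a_+/(a_++a_-)$ satisfies $|\tilde P-G(P)|\le A\rho$. A second use of Pinsker's inequality gives
$$
\frac1N\ln\left[\binom N{PN}a_+^{PN}a_-^{(1-P)N}\right]
\le\ln(a_++a_-)-2(P-\tilde P)^2
\le(A+2A^2)\rho-[P-G(P)]^2 .
$$
Adding $-zP_0^2\rho^2$ and maximizing over $\rho$, we find that the mean number of metastable states with $PN$ up spins is at most
$$
N^{O(1)}\exp\left\{N\left(\frac{(A+2A^2)^2}{4P_0^2z}-[P-G(P)]^2\right)\right\}.
$$

Markov's inequality, summed over $P$, gives the bound on the total number. It also shows that w.h.p. all metastable states have $|P-G(P)|=O(z^{-1/2})$. Since $\operatorname{erf}^{-1}$ is Lipschitz on compact subsets of $(-1,1)$, Eq. (11) follows. ∎

### B. Quenched complexity

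**Theorem 3.** *Fix $J_0>0$, $\Delta>0$ and a field $H$ at which all roots of Eq. (10) are simple. There are $C'$ and $z_0$ such that the following hold for $z\ge z_0$.*

*(i) W.h.p., every metastable state has magnetization within $C'/\sqrt z$ of a root.*

*(ii) For every $\ell$ and every root, including a root on the unstable branch, there is an open interval of magnetizations within $C'/\sqrt z$ of that root on which $0<\Sigma_\ell(m;H)\le C'/z$.*

*Proof.* Choose a compact interval $B\subset(-1,1)$ that contains all the roots in its interior. Choose $L$ so that $|H_{\rm MF}|<L-1$ on $B$. Part (i) and the upper bound in (ii) follow from Lemma 5 and the simplicity of the roots.

Every point of $\Gamma$ carries metastable states w.h.p., so it satisfies Eq. (11). For large $z$, the curve therefore starts at a magnetization below $B$ and ends at one above $B$.

Let $m_a$ be a root. For $C'$ large enough and then $z$ large enough, $H_{\rm MF}-H$ has opposite signs at the two points $m_a\pm C'/(2\sqrt z)$, and absolute value larger than $C/\sqrt z$ at both. Take an arc of $\Gamma$ that joins these two magnetizations and stays between them. By Eq. (11), the fields at its ends lie on opposite sides of $H$. The arc therefore contains a point with field exactly $H$. Since $\mathcal U$ is open, (ii) follows. ∎

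Taking $H=0$ and any $\Delta<J_0\sqrt{2/\pi}$ gives the three separated lobes conjectured in Ref. [4]. At a nonzero field between the spinodals, the middle root has the sign opposite to $H$, and for large $z$ so does the magnetization of every state in the central lobe.

## VIII. Summary and conclusions

On random regular graphs, the metastable states of the $T=0$ RFIM always contain a connected band of positive quenched complexity running from one saturation to the other. Gaps can bend this band but cannot cut it. The picture with at most two lobes, found numerically for $z=4$ [4], therefore acquires a third lobe at weak disorder as soon as $z=5$.

At large $z$ the band follows the whole mean-field curve, as proposed in Refs. [4,5]. This contrasts with the fully connected model, where the middle branch is empty with positive probability [5]. The central states are also not an artifact of the single-spin-flip rule, since the results hold for every fixed $\ell$.

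Several quantitative questions remain. We have not proved that $N^{-1}\ln\mathcal N_\ell$ converges, nor excluded further small gaps within a lobe. Our lower bound on the complexity comes from rare cells and is exponentially small in $z$, whereas the upper bound and the replica prediction [6] are of order $1/z$. The constants in Theorem 2 have not been optimized. Finally, the gap estimates rely on the geometry of random graphs and do not apply to the cubic lattice.
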